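# Exact Binary Scaling with Momentum Conservation in HIJING-type Simulations of High-energy Heavy Ion Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first HIJING++ results showed a suppression of $R_{pPb}$, attributed to a loss of binary scaling. We determine when a minijet generator can obey binary scaling exactly while respecting the momentum of every nucleon in every event. Let $L$ be the largest mean momentum fraction that hard scatterings demand from one nucleon. Exact scaling is impossible for $L>1$. For rapidity distributions that fall away from midrapidity, it is possible in pp, pA and AA collisions up to $L=1-O(\langle M\rangle/\sqrt s)$, where $M$ is the mass of a scattering. We also give a parallel algorithm that passes scatterings between $K$ events instead of vetoing them. Under an explicit load condition, its relative error in every inclusive hard spectrum is exponentially small in $K$, uniformly in phase space. All results are analytic. No implementation or comparison with data is reported.

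## 1. Introduction

The HIJING model [1] builds proton-proton (pp), proton-nucleus (pA) and nucleus-nucleus (AA) events from nucleon-nucleon sub-collisions. Each has a soft part and a Poisson number of hard scatterings. Papp et al. [2] presented its C++ successor, HIJING++, with pPb spectra at 5.02 TeV within 30% of the data and a serial fraction of 4.2%, which limits the speedup to about 24. They also found an overall suppression of $R_{pPb}$. They traced it to a departure from independent fragmentation, which shifts $N_{bin}$ scaling towards $N_{part}$ scaling. Later papers address tuning and performance [3, 4].

Fragmenting each hard scattering separately removes that mechanism, but a second one remains. The scatterings on a nucleon share its momentum, and this spoils the AGK cancellation [5] behind binary scaling. The simplest way to conserve momentum is to veto what does not fit [6]. PYTHIA rescales the parton densities after each interaction [7], and Angantyr treats secondary sub-collisions differently from primary ones [8]. Symmetric multiparton densities that satisfy the sum rules to about 10% were constructed in [9].

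An energy-sharing formalism with exact AGK cancellation exists [10], but some of its would-be probabilities are negative [12]. The strongest result we know for a working generator is that of EPOS4 [11, 12]. There the distortion caused by energy sharing is parametrized and absorbed into a dynamical saturation scale, and binary scaling is recovered at transverse momenta above that scale.

## 2. Main objectives

We want unweighted events that conserve momentum and reproduce a given inclusive cross section at all transverse momenta and rapidities, with no fitted correction. Theorem 1 gives an algorithm with an explicit error bound, and Corollary 2 makes it exact. Theorems 4 and 6 locate the threshold beyond which no generator can succeed. We know of no earlier error bound or threshold for this problem.

Several tools are borrowed. Placing large items first is classical in bin packing [13], and ordering by momentum fraction appears in [9]. Distributing scatterings over events is a form of weighted bipartite edge coloring [14], recently studied through local bin packings in [15]. Choosing what to veto is a contention resolution problem; see [16] for knapsack constraints and [17] for thinning to a prescribed rate. Our proofs do not rely on the theorems of these papers.

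## 3. The handover algorithm

Fix the positions of the nucleons. A *scattering* $z$ consists of a projectile-target pair $e=(i,j)$, the light-cone fractions $x^+,x^-\in[0,1)$ taken from these nucleons, and internal variables, which may include its radiation. Let $x_v(z)$ be the fraction taken from nucleon $v$, zero if $v\notin e$, and put $a=\max(x^+,x^-)$.

An *unconstrained event* is a Poisson process of scatterings with finite intensity $\mu$. Binary scaling means $\mu=w_e\,\sigma(dz)$ on the pair $e$, where $\sigma$ is the inclusive cross section and $w_e$ is the overlap function of the pair. In this section $\mu$ is arbitrary, so it may contain impact-parameter-dependent shadowing.

An event is *conserving* if $S_v=\sum_z x_v(z)\le1$ for every nucleon. The remnants take what is left. A generator is *exact* if its events are conserving and have intensity $\mu$. Define the *load* and the *peak load* of a nucleon by

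$$
L_v=\int x_v\,d\mu,\qquad \Lambda_v=\sup_{0\le t<1}\frac1{1-t}\int_{a\ge t}x_v\,d\mu\;\ge L_v. \tag{1}
$$

An exact generator has $\mathbb E S_v=L_v$, so it can exist only if

$$
L_v\le1\quad\text{for all }v. \tag{2}
$$

The algorithm has three steps.

1. Generate $K$ independent unconstrained events with the same nucleon positions. Pool their scatterings, each remembering its home event.
2. Sort the pool by decreasing $a$, breaking ties at random, and start from $K$ empty events.
3. Place the scatterings in turn. A scattering *fits* in an event if adding it leaves that event conserving. Put it in its home event if it fits there. Otherwise choose uniformly among the events in which it fits. Discard it only if there are none.

A moved scattering keeps its pair, momenta and internal variables. If all $K$ input events are conserving, nothing moves.

**Theorem 1.** *Each output event is conserving and has intensity $(1-d(z))\,\mu(dz)$. On any pair with $\Lambda_i+\Lambda_j\le\rho<1$,*

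$$
0\le d(z)\le\delta_K(\rho):=\left(\rho\,e^{1-\rho}\right)^K, \tag{3}
$$

*and a scattering leaves its home event with probability at most $\rho$.*

*Proof.* Conservation holds by construction. The pool is a Poisson process of intensity $K\mu$ with independent uniform home labels. Let $d(z)$ be the probability that $z$ is discarded when added to an independent pool. By the Mecke formula [18], the retained scatterings have intensity $K(1-d)\mu$. The algorithm is symmetric in the $K$ events, so each has intensity $(1-d)\mu$.

Fix $z$ on the pair $(i,j)$, with larger fraction $a$. Its predecessors $z'$ all have $a'\ge a$. Give them the weights

$$
\varphi(z')=\min\left\{1,\ \frac{x_i(z')+x_j(z')}{1-a}\right\},
$$

and let $\Phi$ be their total weight. By (1), $\int_{a'\ge a}\varphi\,d\mu\le\rho$.

If $z$ does not fit in some event, then $S_i>1-a$ or $S_j>1-a$ there. The predecessors placed in that event therefore have total weight at least 1. Each predecessor lies in at most one event, so at most $\Phi$ events refuse $z$. The home of $z$ is uniform and independent of the predecessors, so it refuses $z$ with probability at most $\mathbb E\Phi/K\le\rho$.

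Discarding $z$ requires $\Phi\ge K$. Since $0\le\varphi\le1$, we have $e^{\lambda\varphi}-1\le\varphi\,(e^\lambda-1)$ for $\lambda>0$. The exponential formula for Poisson sums and Markov's inequality give

$$
\mathbb P(\Phi\ge K)\le\exp\left[K\rho\,(e^\lambda-1)-\lambda K\right].
$$

Taking $\lambda=\ln(1/\rho)$ proves (3). ∎

If nothing is discarded, every inclusive histogram of hard scatterings is identical to that of the unconstrained sample. For $\rho=1/2$ and $K=180$, Eq. (3) gives $\delta_K<10^{-15}$. A run with $10^{12}$ expected scatterings then loses none with probability above 99.9%. The remaining bias can be removed altogether.

**Corollary 2.** *If $\Lambda_i+\Lambda_j<1$ on every pair, an exact generator exists.*

*Proof.* Choose $0<\varepsilon<1$ such that $\rho=\max(\Lambda_i+\Lambda_j)/(1-\varepsilon)<1$, and then $K$ such that $\delta_K(\rho)\le\varepsilon/2$. Run the algorithm on $\mu/(1-\varepsilon)$ and take one output event. Keep each of its scatterings with probability $(1-\varepsilon)/(1-d(z))\le1$. The result is conserving and has intensity $\mu$. ∎

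The function $d$ need not be known. Adding $z$ to a fresh pool simulates a coin of bias $d(z)$. Huber's Bernoulli factory [19] turns a coin of unknown bias $p$ into one of bias $Cp$, using at most $19C$ tosses on average when $C>1$ and $Cp\le1/2$. We can therefore toss a coin of bias $d/\varepsilon$.

Keep $z$ with probability $1-\varepsilon$. Otherwise toss this coin, deleting $z$ on tails and starting again on heads. The probability $k$ of keeping $z$ obeys $k=1-\varepsilon+dk$, as required. The expected cost is finite.

## 4. Status of the method and results

We now apply the construction to the three collision systems. Write $x^\pm=me^{\pm y}$, so that $m=M/\sqrt s$, and put $u=x^++x^-$. Where indicated, we use the following assumption.

**(U)** On each pair $\mu=w_e\sigma$. At fixed $m$, the density $d\sigma/dm\,dy$ is even in $y$ and non-increasing in $|y|$.

For example, parton densities $x^{-\alpha}(1-x)^\beta$ with $\beta\ge0$ and a $p_T$ cut satisfy (U), since the $y$ dependence is $(1+m^2-2m\cosh y)^\beta$.

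Let $W_v=\sum_{e\ni v}w_e$ and $W=\max_vW_v$. Under (U), the largest load is $L=W\int(u/2)\,d\sigma$. Angular brackets denote averages with the weight $u\,d\sigma$.

**Lemma 3.** *Assume (U), fix $m$, and weight scatterings by $u\,d\sigma$. Let $0\le t<1$.*

*(i) The fraction of the weight with $a\ge t$ is at most $(1-t)/(1-m)$. Hence $\Lambda_v\le L_v\langle(1-m)^{-1}\rangle$.*

*(ii) If $m\le1/3$, the fraction with $u\ge1$ is at most $4m^2$. Of the remaining weight, the fraction with $u\ge t$ is at most $(1-t)/(1-2m)$.*

*Proof.* Put $r=|x^+-x^-|=2m\sinh|y|$, so that $dr=u\,d|y|$. By (U), the weight has a non-increasing density in $r$, supported in $[0,1]$. For such a density, $[r_0,r_1]$ carries at most a fraction $1-r_0/r_1$ of the weight of $[0,r_1]$.

The function $r(a)=a-m^2/a$ is concave and increasing, and vanishes at $a=m$. Thus $r(t)/r(1)\ge(t-m)/(1-m)$ for $t\ge m$, which gives the fraction in (i). For $t<m$ the claim is trivial. By symmetry in $y$, the integral in (1) equals $W_v\int_{a\ge t}(u/2)\,d\sigma$, and the bound on $\Lambda_v$ follows.

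The same argument for $r(u)=\sqrt{u^2-4m^2}$, which vanishes at $u=2m$, gives the second part of (ii). For the first part, $u\ge1$ implies $r\ge\sqrt{1-4m^2}\ge1-4m^2$, and we take $r_1=1$. ∎

### 4.1 Results in proton-proton collisions

For a single pair, the necessary condition (2) is almost sufficient.

**Theorem 4.** *Assume (U) for one pair with overlap $W$. An exact generator exists if*

$$
L\left(1+2\langle m\rangle+16\langle m^2\rangle\right)<1. \tag{4}
$$

*Proof.* Let $B=\{u<1,\ m\le1/3\}$, and define

$$
\nu=\tfrac12W\sigma|_B,\qquad q=W\sigma(B^c),\qquad \Lambda_\nu=\sup_{0\le t<1}\frac1{1-t}\int_{u\ge t}u\,d\nu .
$$

We bound the contribution to $\Lambda_\nu+q$ per unit of the load $W(u/2)\,d\sigma$ at fixed $m$.

For $m\le1/3$, let $f\le4m^2$ be the fraction of this load with $u\ge1$. By Lemma 3(ii), the contribution to $\Lambda_\nu$ is at most $(1-f)/(1-2m)$. The contribution to $q$ is at most $2f$, because $u/2\ge1/2$ there. The sum is at most

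$$
\frac1{1-2m}+f\le1+2m+\frac{4m^2}{1-2m}+4m^2\le1+2m+16m^2 .
$$

For $m>1/3$, only $q$ receives a contribution. Since $u/2\ge m$, it is at most $1/m<3<1+2m+16m^2$. Thus (4) implies $\Lambda_\nu+q<1$.

Apply Corollary 2 to the intensity $\nu/(1-q)$, pretending that each scattering takes $u$ from one nucleon and nothing from the other. The two peak loads are $\Lambda_\nu/(1-q)<1$ and $0$. We obtain a random set with intensity $\nu/(1-q)$ and $\sum u\le1$.

With probability $q$, emit a single scattering drawn from the normalized $\sigma|_{B^c}$. Otherwise emit the random set, adding to each member a mirror image with $x^+$ and $x^-$ exchanged. The internal variables of the image are drawn from $\sigma$ given its fractions. In this second case each nucleon gives exactly $\sum u\le1$. By symmetry in $y$, the total intensity is $W\sigma|_{B^c}+W\sigma|_B=W\sigma$. ∎

### 4.2 Results in proton-nucleus collisions

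No veto can be exact. A rule that only deletes scatterings from one event loses a mean momentum of at least $\mathbb E\max(S_v-1,0)$ on nucleon $v$. This is positive whenever $L_v>0$, since Poisson multiplicities are unbounded.

The relative loss can be large. Take $\mu=w_e\sigma$ and treat the pairs one after another, in random order within each pair, keeping whatever fits. Let $n=W\sigma_{jet}$ be the mean number of scatterings, and let $x_{min}>0$ be the smallest allowed $x^+$. A scattering with $x^+>1-x_{min}$ survives only if it comes first. The mean number of its predecessors is uniform on $[0,n]$, so it survives with probability

$$
\frac1n\int_0^ne^{-\tau}d\tau=\frac{1-e^{-n}}n .
$$

At this kinematic edge the yield saturates instead of growing with $N_{bin}$. Handover has no such region.

**Corollary 5.** *Suppose that each scattering is a color-singlet system that hadronizes on its own. Suppose also that $\Lambda_i+\Lambda_j\le\rho<1$ on all pairs, in pPb and in the pp reference. In every bin of hadron species, $p_T$ and rapidity, the hard component satisfies*

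$$
1-\delta_K(\rho)\;\le\;\frac{R^{hard}_{pPb}}{R^{input}_{pPb}}\;\le\;\frac1{1-\delta_K(\rho)} . \tag{5}
$$

*Here $R^{input}_{pPb}$ is the value in the unconstrained model, which equals 1 for $\mu=w_e\sigma$.*

*Proof.* Let $h(z)\ge0$ be the mean number of hadrons that $z$ puts in the bin. The yield is $\int h\,(1-d)\,d\mu$, averaged over nucleon positions. Apply (3) to the numerator and the denominator. ∎

Rare nucleon configurations may violate the load condition. If the offending pairs carry at most a fraction $\omega$ of either unconstrained yield, the same proof gives (5) with $\delta_K+\omega$ in place of $\delta_K$.

Under (U), a target nucleon has load $Lw_e/W$. By Lemma 3(i), Theorem 1 applies in pA whenever

$$
L\,\langle(1-m)^{-1}\rangle\left(1+\frac{\max_e w_e}{W}\right)<1 .
$$

For comparable overlaps the last factor is about $1+1/N_{bin}$. The algorithm thus nearly reaches the limit (2).

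The following rough estimate plays no part in the proofs. At the scale $p_0=5.05$ GeV used in [2], and with $\alpha_s\approx0.2$, the gluon-gluon cross section is about $9\pi\alpha_s^2/(2p_0^2)\approx0.009$ mb. Take $W\approx0.21\ \mathrm{mb}^{-1}$ for the center of a lead nucleus, and about 200 partons above threshold per target nucleon. The momentum sum rule then suggests $L\lesssim0.4$, before $K$-factors and initial-state radiation.

### 4.3 Results in nucleus-nucleus collisions

In AA collisions both nucleons of a pair are heavily loaded, so Theorem 1 requires roughly $L<1/2$. The true threshold is nevertheless the same as in pp.

**Theorem 6.** *Let $\mu=w_e\sigma$. If an exact generator exists for one pair with overlap $W$, one exists for every geometry with all $W_v\le W$. Under (U), therefore, (4) is sufficient and $L\le1$ is necessary in pp, pA and AA collisions alike.*

*Proof.* The matrix $w_{ij}/W$ is non-negative, with row and column sums at most 1. By the substochastic form of Birkhoff's theorem [20], it is a convex combination of 0-1 matrices with at most one 1 in each row and column. Hence there is a random matching of projectile to target nucleons that contains $e$ with probability $w_e/W$.

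Draw an exact single-pair event. For each of its scatterings, draw an independent matching and put a copy of the scattering on every matched pair. Each nucleon takes part in at most one copy of each scattering, so the event is conserving. The intensity on $e$ is $(w_e/W)\,W\sigma=w_e\sigma$. The last statement follows from Theorem 4 and (2). ∎

The copies and mirror images in these proofs are unphysical. Once existence is known, a standard convexity argument replaces them by the unordered product form advocated in [11].

**Proposition 7.** *Assume (U) and (4), with fractions bounded away from zero. Round the fractions down to a finite grid of positive values. Let $z$ run over the resulting types (pair and fractions) with $\mu_z>0$, and let $V$ be any positive function of the remnant momenta. There are unique numbers $G_z>0$ for which the law*

$$
\mathbb P(\{n_z\})\propto V\prod_z\frac{G_z^{\,n_z}}{n_z!}
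$$

*on conserving events is exact.*

*Proof.* The conserving vectors $\{n_z\}$ form a finite set, closed under deleting scatterings. Since (4) is strict, Theorem 6 shows that their convex hull contains $(1+\varepsilon)\mu$ for some $\varepsilon>0$. The hull then contains the box $\prod_z[0,(1+\varepsilon)\mu_z]$, so $\mu$ is an interior point.

Let $Z$ be the normalization. The function $\ln Z-\sum_z\mu_z\ln G_z$ of the variables $\ln G_z$ is therefore strictly convex and tends to infinity in every direction. Its unique stationary point satisfies $\mathbb En_z=\mu_z$. ∎

Handover itself also approaches the threshold in AA if each nucleon keeps a small reserve. Put $c=\min(x^+,x^-)$, and say that the nucleon giving $a$ *leads* the scattering (the projectile in a tie).

Fix $0<\eta<\theta<1$. Call a scattering *rare* if $a>1-\theta$ or $c>\eta/2$. Place the rare scatterings first, by the old rule. Place the others by decreasing $a$, and let them fit only if, in addition, the leading nucleon keeps at least $\eta$.

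Let $\Lambda$, $\kappa$ and $\ell$ be the maxima over $v$ of $\Lambda_v$, of the mean number of rare scatterings on $v$, and of $\int_{e\ni v}c\,d\mu$, respectively.

**Theorem 8.** *With this rule, the conclusions of Theorem 1 hold with*

$$
\rho=\frac{\Lambda}{1-\eta/\theta}+2\kappa+\frac{2\ell}{\eta},
$$

*provided $\rho<1$. Under (U), with $\Lambda\le1$ and small $\ell$, one can achieve $\rho=\Lambda+O(\ell^{1/3})$.*

*Proof.* As in Theorem 1, it suffices to give the predecessors weights in $[0,1]$, with $\mu$-integral at most $\rho$, such that every refusing event holds weight at least 1. Give weight 1 to each rare predecessor on either nucleon of $z$. These contribute at most $2\kappa$, which settles the case of rare $z$.

Now let $z$ be non-rare and led by $i$, with partner $j$. Give the non-rare predecessors the weights

$$
\varphi(z')=\min\left\{1,\ \frac{x_i(z')}{1-\eta-a}+\frac{2c'}{\eta}\,\mathbf 1[j\in e']\right\}.
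$$

Consider a refusing event with no rare scattering on $i$ or $j$. Either $S_i>1-\eta-a$ or $S_j>1-\eta/2$. In the first case the weights sum to at least 1.

In the second case, $S_j\le1-\eta$ held just after the last scattering that $j$ led, or initially if it led none. The smaller fractions that $j$ has given since then sum to more than $\eta/2$. Again the weights sum to at least 1. Since $1-a\ge\theta$, we have $1-\eta-a\ge(1-a)(1-\eta/\theta)$, and the total integral is at most $\rho$.

Under (U), $W_v\int_{a>1-\theta}(u/2)\,d\sigma\le\Lambda\theta$, and $u>1-\theta$ in this region. Together with Markov's inequality for $c$, this gives $\kappa\le2\Lambda\theta/(1-\theta)+2\ell/\eta$. Choose $\theta=\ell^{1/3}$ and $\eta=\ell^{2/3}$. ∎

Under (U), $\ell=L\langle1-\tanh|y|\rangle$. It tends to zero when the load is carried at large rapidities, as happens when the rapidity plateau widens with energy.

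### 4.4 Parallelization

Step 1 never consults a remnant momentum, so even the sub-collisions of a single event can be generated concurrently. Steps 2 and 3 use only the pair and the two fractions of each scattering. For a pool of $N$ scatterings they need one sort, $N$ fit tests, and at most $K$ further tests for each scattering that leaves home.

Pools do not communicate, so the queue that dominates the serial fraction in [2] is unnecessary. Give each of $P$ threads $J$ pools and its own histograms, with random streams keyed by the pool index [21]. Let the pool times be independent, with mean $\tau$ and standard deviation $\gamma\tau$. The largest deviation of a thread's time from $J\tau$ is at most the root sum of squares of all $P$ deviations. Its mean is therefore at most $\gamma\tau\sqrt{PJ}$.

If initialization and merging take a time $t_P$, the speedup is at least

$$
\frac{P}{1+\gamma\sqrt{P/J}+t_P/(J\tau)} ,
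$$

which tends to $P$ in long runs. Running independent events in this way is standard [22]. The point is that exact scaling adds no serial fraction across pools. The bound ignores hardware contention, which matters in practice: recent HIJING++ benchmarks for PbPb at LHC energies are fastest at three to five threads [4].

## 5. Open points and future perspectives

- The algorithm has not been implemented. We claim no measured speedup and no improved fit to data. The loads of a given tune still have to be evaluated from unconstrained events.

- The fragmentation mechanism identified in [2] is excluded by the hypothesis of Corollary 5. The soft component, jet quenching, and remnant masses, flavors and transverse recoil are left to the host generator.

- The guarantees concern inclusive yields at fixed geometry. Handover changes multiplicities and correlations. Classes defined by event activity remain subject to momentum-conservation biases [23].

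- Events in one pool are correlated and share a geometry. Statistical errors must be estimated from whole pools.

- If $L>1$, one can place the scatterings above a cut $p_*$ first. Theorem 1 then applies to them, with loads computed above the cut. By (2), no generator is exact above a cut at which the load still exceeds 1. Some suppression, such as the saturation scale of EPOS4, is unavoidable in that regime.

## 6. Summary and outlook

Under assumption (U), exact binary scaling and event-by-event momentum conservation are compatible in pp, pA and AA collisions when $L(1+2\langle m\rangle+16\langle m^2\rangle)<1$. They are never compatible when $L>1$. For arbitrary input with $\Lambda_i+\Lambda_j\le\rho<1$, passing scatterings between $K$ events reduces the relative error of every inclusive hard spectrum to at most $(\rho e^{1-\rho})^K$, and a final thinning removes it entirely.

The method needs only the unconstrained scatterings that a HIJING-type generator already produces. The next step is to combine it with a soft model and compare the resulting $R_{pPb}$ with data.
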